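\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\arabic*)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\IS}{\mathrm{IS}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Top}{top}

\title{Majorization and popular sums in finite abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sharp majorization theorems for additive representation functions are known in $\Z_p$, by work of Lev, and in $\Z_2^n$, by work of Huczynska, Rakhmonov and Yip. We prove a majorization theorem for every finite abelian group which contains both. The majorant is explicit and depends only on the order of the group and the sizes of the summands. For two summands it is best possible for every order and all sizes. For any number of summands it is attained in every abelian $2$-group, and in every abelian $p$-group under a condition on the base-$p$ digits of the sizes. The main step is a common generalization of the theorems of Kneser and Pollard: whenever Pollard's inequality fails, the set of popular sums is periodic and both summands are close to periodic sets. As a consequence, we determine the exact minimum of Pollard's sum in every finite cyclic group.
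\end{abstract}

\maketitle

\section{Introduction}

Many extremal questions in additive combinatorics ask how concentrated a convolution can be. For subsets $A_1,\dots,A_k$ of a finite abelian group $G$, let $r_{A_1+\dots+A_k}(x)$ be the number of ways of writing $x=x_1+\dots+x_k$ with $x_i\in A_i$. A small sumset, a large additive energy and a large number of solutions of a linear equation are all forms of concentration of this function. They can be treated together by means of the following classical order.

\begin{definition}
For $\mathbf x\in\R^q$, let $\Top_\ell(\mathbf x)$ be the sum of the $\ell$ largest entries of $\mathbf x$. We write $\mathbf x\preccurlyeq\mathbf y$, and say that $\mathbf y$ \emph{majorizes} $\mathbf x$, if $\Top_\ell(\mathbf x)\le\Top_\ell(\mathbf y)$ for all $\ell$, with equality for $\ell=q$. A function on a group of order $q$ is identified with its vector of values.
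\end{definition}

In the integers, the most concentrated representation functions come from intervals; see \cite[Chapter X]{HLP}. Lev \cite{Lev} deduced the same statement in $\Z_p$ from Pollard's theorem. Recently, Huczynska, Rakhmonov and Yip \cite{HRY} used compressions to prove that in $\Z_2^n$
\begin{equation}\label{eq:HRY}
r_{A_1+\dots+A_k}\preccurlyeq r_{\IS_{|A_1|}+\dots+\IS_{|A_k|}},
\end{equation}
where $\IS_a$ consists of the first $a$ elements in the binary order. This statement cannot be carried over unchanged to other groups. Already in $\Z_3^2$, no pair of $4$-element sets has a representation function majorizing those of all other such pairs (Remark~\ref{rem:nomajorant}).

In this paper we construct a majorant that is valid in every finite abelian group. Let $0\le a,b\le q$ and $0\le t\le\min\{a,b\}$ be integers. For a positive integer $h$, let $\alpha,\beta,u\in\{0,\dots,h-1\}$ be the residues of $a,b,t$ modulo $h$, and put
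\begin{align}
\varepsilon_h(a,b,t)&\coloneqq\max\bigl\{(u-\alpha)(\beta-u),\ u(\alpha+\beta-h-u),\ (u-\alpha-\beta)(h-u)\bigr\},\label{eq:eps}\\
\pi_q(a,b,t)&\coloneqq t(a+b-t)-\max_{h\mid q}\varepsilon_h(a,b,t).\notag
\end{align}
Note that $\varepsilon_1=0$. Let $M_q(a,b)$ be the nonincreasing vector in $\{0,\dots,\min\{a,b\}\}^q$ in which exactly $\pi_q(a,b,t)-\pi_q(a,b,t-1)$ entries are at least $t$, for $1\le t\le\min\{a,b\}$. We check in Section~\ref{sec:app} that this vector exists. For instance,
\[
M_{15}(6,6)=(6,6,6,4,4,3,3,2,2,0,0,0,0,0,0).
\]
For $k\ge3$, write $M_q(a_1,\dots,a_{k-1})=(\mu_1,\dots,\mu_q)$ and $\mu_{q+1}=0$, and define
\begin{equation}\label{eq:rec}
M_q(a_1,\dots,a_k)\coloneqq\sum_{j=1}^q(\mu_j-\mu_{j+1})\,M_q(j,a_k).
\end{equation}

To describe the extremal sets, suppose that $|G|=p^n$ with $p$ prime. Fix subgroups $\{0\}=G_0<G_1<\dots<G_n=G$ and elements $g_i\in G_i\setminus G_{i-1}$. Each element of $G$ has a unique expression $\sum x_ig_i$ with $0\le x_i<p$, and the \emph{initial segment} $\IS_a$ is the set of elements with $\sum x_ip^{i-1}<a$. Call an integer $a\ge 0$ \emph{admissible} if each of its base-$p$ digits, except possibly the least significant nonzero one, is $0$ or $p-1$. If $p=2$ or $n=1$, then every size is admissible.

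\begin{thm}\label{thm:main}
Let $G$ be an abelian group of order $q$, let $k\ge2$, and let $A_1,\dots,A_k\subseteq G$ have sizes $a_1,\dots,a_k$. Then
\begin{equation}\label{eq:main}
r_{A_1+\dots+A_k}\preccurlyeq M_q(a_1,\dots,a_k).
\end{equation}
The majorant is sharp in the following two senses.
\begin{enumerate}
\item Let $q,a,b$ be arbitrary. If $\mathbf y\in\N_0^q$ majorizes $r_{A+B}$ for all $A,B\subseteq\Z_q$ with $|A|=a$ and $|B|=b$, then $M_q(a,b)\preccurlyeq\mathbf y$.
\item If $q=p^n$ and $a_1,\dots,a_{k-1}$ are admissible, then $M_q(a_1,\dots,a_k)$ is the nonincreasing rearrangement of $r_{\IS_{a_1}+\dots+\IS_{a_k}}$.
\end{enumerate}
\end{thm}

Thus \eqref{eq:HRY} holds for all sizes in every finite abelian $2$-group, and it holds in every finite abelian $p$-group when at most one size is not admissible. The cases $G=\Z_p$ and $G=\Z_2^n$ are the majorization theorems of \cite{Lev} and \cite{HRY}; see also Remark~\ref{rem:binary}. We do not claim that \eqref{eq:main} is optimal outside the situations 1) and 2).

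Our proof rests on a structure theorem for triples of sets with few zero sums (Theorem~\ref{thm:structure}), and it draws on several earlier ideas. The symmetric treatment of three sets comes from Boothby, DeVos and Montejano \cite{BDM} and Grynkiewicz and Lev \cite{GL}, who consider triples that miss some sum entirely. We use the Dyson transform as Pollard \cite{Pol} did, we use a lemma from Kneser's proof of his addition theorem, and our passage to pairs of cosets is modelled on DeVos's proof \cite{DeV} of that theorem. The main new ingredient is a partial order on triples, defined through the discriminant of a quadratic polynomial. It allows us to undo the Dyson transform without any loss.

\subsection{Additive \texorpdfstring{$k$}{k}-tuples}
Let $r_k(A_1,\dots,A_k)$ count the solutions of $x_1+\dots+x_{k-1}=x_k$ with $x_i\in A_i$. Its extreme values for prescribed sizes are known in $\Z_p$ and $\Z_2^n$ \cite{Lev,HRY}. In $\Z_3^n$, Johnson and Ravi \cite{JR} have found the extreme values of $r_3(A,B,B)$ for a range of sizes. Since $r_k(A_1,\dots,A_k)$ is the sum of $r_{A_1+\dots+A_{k-1}}$ over $A_k$, Theorem~\ref{thm:main} gives the following at once.

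\begin{cor}\label{cor:tuples}
Let $k\ge3$, and let $A_1,\dots,A_k$ be subsets of sizes $a_1,\dots,a_k$ of an abelian group $G$ of order $q$. Then $r_k(A_1,\dots,A_k)$ lies between the sum of the $a_k$ smallest entries and the sum of the $a_k$ largest entries of $M_q(a_1,\dots,a_{k-1})$. If $q=p^n$ and $a_1,\dots,a_{k-2}$ are admissible, then both bounds are attained in $G$.
\end{cor}

\subsection{Sumset estimates}
For $A,B\subseteq G$ and $t\in\N_0$, write
\[
A+_tB\coloneqq\{x:r_{A+B}(x)\ge t\},\qquad
\Pi_t(A,B)\coloneqq\sum_{i=1}^t|A+_iB|=\sum_{x\in G}\min\{r_{A+B}(x),t\}.
\]
Pollard \cite{Pol} proved that $\Pi_t(A,B)\ge t\min\{p,|A|+|B|-t\}$ in $\Z_p$ whenever $t\le|A|,|B|$. For $t=1$, Kneser's theorem \cite{Kne} explains how such a bound can fail in a general abelian group: if $|A+B|<|A|+|B|-1$, then $|A+B|=|A+H|+|B+H|-|H|$, where $H$ is the stabilizer of $A+B$.

There have been several steps towards a common generalization. Green and Ruzsa \cite{GR} and Hamidoune and Serra \cite{HS} proved versions of Pollard's inequality with an error term depending, respectively, on the largest proper subgroup of $G$ and on the largest coset in $A+B$. Grynkiewicz \cite{Gry} obtained a structural conclusion when $\Pi_t(A,B)\le t|A|+t|B|-2t^2$. Grynkiewicz and Wang \cite{GW} improved the main term $-2t^2$ to $-\frac43t^2$. They set the goal of reaching Pollard's term $-t^2$, with a conclusion that yields Kneser's theorem when $t=1$. The next theorem achieves this. (Conjectural forms of such a result are discussed in \cite{GW}, and we claim no priority for the shape of the error term.)

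\begin{thm}\label{thm:KP}
Let $A,B$ be subsets of a finite abelian group, and let $t$ be an integer with $1\le t\le\min\{|A|,|B|\}$ and
\[
\Pi_t(A,B)<t(|A|+|B|-t).
\]
Let $H$ be the stabilizer of $A+_tB$, put $h=|H|$, and write $t=mh+u$ with $0\le u<h$. Then there are unions of $H$-cosets $A_0,B_0$ such that, with
\[
e^+\coloneqq|A\setminus A_0|+|B\setminus B_0|,\qquad e^-\coloneqq|A_0\setminus A|+|B_0\setminus B|,
\]
the following hold:
\begin{enumerate}
\item $e^+<u<h-e^-$;
\item $A+_tB=A_0+_tB_0$, and this set has size $|A_0|+|B_0|-(2m+1)h$;
\item $\Pi_t(A,B)\ge t(|A|+|B|-t)-(u-e^+)(h-u-e^-)$.
\end{enumerate}
\end{thm}

For $t=1$ we get $m=e^+=0$, and 2) gives Kneser's theorem. In $\Z_p$, 1) forces $H=\Z_p$, which gives Pollard's theorem. Theorem~\ref{thm:KP} also shows that the structural conclusion of \cite{Gry,GW} holds with the main term $-\frac98t^2$, which is optimal (Remark~\ref{rem:98}). Its numerical consequence is the following exact form of Pollard's inequality.

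\begin{thm}\label{thm:Pollard}
Let $G$ be an abelian group of order $q$, and let $A,B\subseteq G$ have sizes $a,b$. For every integer $0\le t\le\min\{a,b\}$,
\[
\Pi_t(A,B)\ge\pi_q(a,b,t).
\]
For all such $q,a,b,t$, equality holds for some $A,B\subseteq\Z_q$.
\end{thm}

The case $t=1$ is the known bound $|A+B|\ge\min_{h\mid q}h(\lceil a/h\rceil+\lceil b/h\rceil-1)$; see Eliahou, Kervaire and Plagne \cite{EKP}.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} contains notation and two known lemmas. The structure theorem is proved in Section~\ref{sec:structure}. In Section~\ref{sec:app} we deduce Theorems~\ref{thm:KP} and~\ref{thm:Pollard}, and then \eqref{eq:main} and part 1) of Theorem~\ref{thm:main}. Part 2) is proved in Section~\ref{sec:extremal}.

\section{Notation and preliminaries}\label{sec:prelim}

From now on, $G$ is a finite abelian group of order $q$. For $A\subseteq G$, we write $A^c$ for its complement, $\one_A$ for its indicator function, and $\Stab(A)\coloneqq\{g:A+g=A\}$. A set or function is \emph{$H$-periodic} if it is invariant under translation by the subgroup $H$. Convolution is taken with respect to counting measure, so that $r_{A+B}=\one_A*\one_B$. Splitting $A$ and $B$ along $A\cap B$ gives the identity behind the Dyson transform:
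\begin{equation}\label{eq:dyson}
r_{A+B}=r_{(A\cup B)+(A\cap B)}+r_{(A\setminus B)+(B\setminus A)}.
\end{equation}

The first lemma is a standard test for majorization, and the second is due to Kneser. We include the short proofs.

\begin{lemma}\label{lem:test}
Let $\mathbf x,\mathbf y\in\R^q$ have the same sum. If $\mathbf x\preccurlyeq\mathbf y$, then $\sum_i\min\{x_i,t\}\ge\sum_i\min\{y_i,t\}$ for every $t$. Conversely, if this inequality holds whenever $t$ is an entry of $\mathbf y$, then $\mathbf x\preccurlyeq\mathbf y$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:test}]
We have $\sum_i(x_i-\min\{x_i,t\})=\max_{0\le\ell\le q}(\Top_\ell(\mathbf x)-\ell t)$, and the maximum is attained at $\ell$ if $t$ is the $\ell$th largest entry. The same holds for $\mathbf y$, and both assertions follow.
\end{proof}

\begin{lemma}\label{lem:union}
If $D$ is the union of nonempty sets $D_1,\dots,D_n\subseteq G$, then
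\[
|D|+|\Stab(D)|\ge\min_i\bigl(|D_i|+|\Stab(D_i)|\bigr).
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:union}]
By induction we may take $n=2$, and we may assume that $D\ne D_1,D_2$. Let $K_i=\Stab(D_i)$ have order $k_i$, with $k_1\le k_2$. After factoring out $K_1\cap K_2$, we may assume that this intersection is trivial. It then suffices to show that $|D\setminus D_i|\ge k_i-1$ for some $i$.

Take a coset of $K_1\oplus K_2$ that meets $D_2\setminus D_1$. Inside it, $D_1$ consists of $x<k_2$ cosets of $K_1$, and $D_2$ consists of $y\ge1$ cosets of $K_2$. Hence $|D\setminus D_1|\ge y(k_2-x)$ and $|D\setminus D_2|\ge x(k_1-y)$. If $x=0$ or $y=k_1$, the first bound is at least $k_1$. Otherwise the product of the two bounds is at least $(k_1-1)(k_2-1)$, so one of them is large enough.
\end{proof}

\section{The Dyson transform and proof of the structure theorem}\label{sec:structure}

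A \emph{trio} is an arbitrary triple $T=(A,B,C)$ of subsets of $G$. We regard it as a subset of $G\times\{1,2,3\}$, whose elements we call \emph{points}. Let $N(T)$ be the number of $(x,y,z)\in A\times B\times C$ with $x+y+z=0$, and put
\[
\sigma(T)\coloneqq|A|+|B|+|C|-q,\quad P_T(t)\coloneqq t^2-\sigma(T)t+N(T),\quad \Delta(T)\coloneqq\sigma(T)^2-4N(T).
\]
The \emph{degrees} of the points are
\[
\deg_T(g,1)\coloneqq r_{B+C}(-g),\qquad\deg_T(g,2)\coloneqq r_{A+C}(-g),\qquad\deg_T(g,3)\coloneqq r_{A+B}(-g).
\]
Inserting a point $v$ into $T$ increases $N(T)$ by $\deg_T(v)$, and increases each degree by $0$ or $1$.

\begin{definition}
A trio $T$ is \emph{critical} if $\Delta(T)>0$. In that case $t_-(T)<t_+(T)$ are the roots of $P_T$, and $d(T)\coloneqq t_+(T)-t_-(T)=\sqrt{\Delta(T)}\ge1$. For critical trios $T$ and $S$, we write $T\sqsubseteq S$ if
\[
d(S)\ge d(T)+|T\triangle S|.
\]
This is a partial order, and the word \emph{maximal} will refer to it.
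\end{definition}

Since $t_\pm=(\sigma\pm d)/2$, the relation $T\sqsubseteq S$ implies
\begin{equation}\label{eq:roots}
t_-(T)\ge t_-(S)+|T\setminus S|,\qquad t_+(T)\le t_+(S)-|S\setminus T|.
\end{equation}
Inserting a point $v$ into a critical trio changes $\Delta$ to $(d+1)^2+4(t_--\deg v)$, and deleting a point $v$ changes it to $(d+1)^2+4(\deg v-t_+)$. Consequently,
\begin{equation}\label{eq:step}
\deg_T(v)\le t_-(T)\ \Rightarrow\ T\sqsubseteq T\cup\{v\},\qquad
\deg_T(v)\ge t_+(T)\ \Rightarrow\ T\sqsubseteq T\setminus\{v\}.
\end{equation}

\begin{definition}
Let $H\le G$ have order $h$. A trio $T_0$ is \emph{$H$-pure} if its three sets are $H$-periodic and there is an integer $m$ such that $P_{T_0}$ has the roots $mh$ and $(m+1)h$, every point of $T_0$ has degree at most $mh$, and every other point has degree at least $(m+1)h$.
\end{definition}

The aim of this section is the following result.

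\begin{thm}\label{thm:structure}
For every critical trio $T$ in $G$, there are a subgroup $H\le G$ and an $H$-pure trio $T_0$ such that $T\sqsubseteq T_0$, that is, $|T\triangle T_0|\le|H|-d(T)$.
\end{thm}

We first describe the trios that lie below a pure one.

\begin{lemma}\label{lem:pure}
Let $T_0$ be an $H$-periodic critical trio with $d(T_0)=h=|H|$.
\begin{enumerate}
\item $T_0$ is $H$-pure if and only if it is maximal.
\item If $T_0$ is $H$-pure and $T\sqsubseteq T_0$, then $\deg_T(v)\le t_-(T)$ for $v\in T_0$, and $\deg_T(v)\ge t_+(T)$ for $v\notin T_0$.
\item If, in addition, $T\cap T_0\subseteq S\subseteq T\cup T_0$, then $T\sqsubseteq S$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:pure}]
The numbers $\sigma(T_0)/h$ and $N(T_0)/h^2$ are integers, and $\Delta(T_0)=h^2$ forces the former to be odd. So the roots of $P_{T_0}$ are consecutive multiples $mh,(m+1)h$ of $h$. All degrees are multiples of $h$ as well, so by \eqref{eq:step} a maximal $T_0$ is pure.

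Now let $T_0$ be pure. For any trio $S$, put $e^+=|S\setminus T_0|$ and $e^-=|T_0\setminus S|$. Then
\begin{equation}\label{eq:degrees}
\deg_S(v)\le mh+e^+\quad(v\in T_0),\qquad\deg_S(v)\ge(m+1)h-e^-\quad(v\notin T_0).
\end{equation}
Together with \eqref{eq:roots}, this proves 2). Passing from $T_0$ to $S$ one point at a time, and using \eqref{eq:degrees} at each step, we obtain
\[
N(S)\ge(mh+e^+)\bigl((m+1)h-e^-\bigr).
\]
The two factors add up to $\sigma(S)$, so
\begin{equation}\label{eq:near}
\Delta(S)\le(h-|S\triangle T_0|)^2.
\end{equation}
Hence $T_0$ is maximal, which completes 1). For 3), suppose first that $S$ differs from $T$ in one point. Then $T\sqsubseteq S$ by 2) and \eqref{eq:step}. Also $S\sqsubseteq T_0$ by \eqref{eq:near}, because $|S\triangle T_0|<h$. The general case follows by repetition.
\end{proof}

We shall use three kinds of \emph{symmetry}: permuting the three sets, translating them by elements with sum zero, and complementing two of them. For the last, inclusion--exclusion gives
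\[
\sigma(A^c,B^c,C)=2|C|-\sigma(T),\qquad N(A^c,B^c,C)=P_T(|C|).
\]
Thus all symmetries preserve $\Delta$ and the order $\sqsubseteq$. By part 1) of Lemma~\ref{lem:pure}, they also preserve purity. Moreover, for every trio,
\begin{equation}\label{eq:nonneg}
P_T(t)\ge0\qquad\text{for }t\in\{0,|A|,|B|,|C|\}.
\end{equation}
Call a critical trio \emph{inner} if $0<\sigma(T)<2\min\{|A|,|B|,|C|\}$. Equivalently, $\sigma$ is positive on all images of $T$ under the symmetries. By \eqref{eq:nonneg}, an inner trio satisfies $0\le t_-<t_+\le\min\{|A|,|B|,|C|\}$.

\begin{lemma}\label{lem:inner}
A critical trio lies below a $G$-pure trio if and only if it is not inner.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:inner}]
Up to symmetry, the only $G$-pure trio is $O=(\varnothing,\varnothing,\varnothing)$, with roots $-q$ and $0$. If $T\sqsubseteq O$, then $t_+(T)\le0$ by \eqref{eq:roots}, so $\sigma(T)<0$. Conversely, if $T$ is critical and $\sigma(T)\le0$, then $d(T)\le-\sigma(T)=q-|T\triangle O|$, so $T\sqsubseteq O$.
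\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
Suppose that the theorem fails, and take $G$ of least order for which it does. Among the counterexamples $T=(A,B,C)$ in $G$, choose one with $d(T)$ largest and, subject to that, with
\[
\Phi(T)\coloneqq(2|A|-q)^2+(2|B|-q)^2+(2|C|-q)^2
\]
largest. These conditions are invariant under the symmetries. Write $\sigma,d,t_\pm$ for the parameters of $T$. Every trio above $T$ is also a counterexample, so $T$ is maximal. By \eqref{eq:step},
\begin{equation}\label{eq:max}
\deg_T(v)\le t_-\ \Rightarrow\ v\in T,\qquad\deg_T(v)\ge t_+\ \Rightarrow\ v\notin T.
\end{equation}
The trio $T$ is inner by Lemma~\ref{lem:inner}. Also $d>1$, since otherwise $T$ would be $\{0\}$-pure. Finally, $T$ is \emph{aperiodic}, meaning that it is not $K$-periodic for any $K\ne\{0\}$. Indeed, passing to $G/K$ divides $\sigma$, $d$, degrees and distances by $|K|$, so a pure trio above the image of $T$ would lift to a pure trio above $T$.

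\medskip\noindent\emph{Step 1: finding a transform.}
Say that two sets \emph{cross} if all four regions of their Venn diagram in $G$ are nonempty. We claim that $A$ crosses some translate of $B$.

Suppose not. By the symmetries, we may assume that $|B|\le\min\{|A|,|A^c|\}$. Then every translate of $B$ lies in $A$ or in $A^c$. Hence $A$ is periodic under the subgroup $K$ generated by $B-B$, and $K\neq\{0\}$ because $|B|\ge t_+\ge d>1$. The function $r_{A+B}$ is $K$-periodic and takes only the values $0\le t_-$ and $|B|\ge t_+$. By \eqref{eq:max}, $C=\{g:r_{A+B}(-g)=0\}$, so $N(T)=0$. This and \eqref{eq:max} give $B=\{g:r_{A+C}(-g)=0\}$. Thus $T$ is $K$-periodic, a contradiction.

After translating, we may assume that $A$ and $B$ cross. Let $T'=(A\cup B,A\cap B,C)$, with parameters $d',t'_\pm$. We have $\sigma(T')=\sigma$, so by \eqref{eq:dyson} the trio $T'$ is critical and
\begin{equation}\label{eq:cost}
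d^2=d'^2-4N(A\setminus B,B\setminus A,C),\qquad t'_-\le t_-<t_+\le t'_+.
\end{equation}
Since $P_{T'}(\sigma/2)<0$, \eqref{eq:nonneg} shows that $2|A\cap B|-\sigma\ne0$. Replacing $T$ by $(A,B^c,C^c)$ changes the sign of this number, so we may assume that it is positive. Then $T'$ is inner.

As $A$ and $B$ cross, $\Phi(T')>\Phi(T)$. Since also $d'\ge d$, the trio $T'$ is not a counterexample. Thus $T'\sqsubseteq T_0$ for some $H$-pure trio $T_0=(U_0,I_0,C_0)$, with roots $mh$ and $(m+1)h$. Here $h\ge d'>1$, and $H\ne G$ by Lemma~\ref{lem:inner}.

For $g\in G$ and $i\in\{1,2\}$ we have
\[
\deg_{T'}(g,1)\le\deg_T(g,i)\le\deg_{T'}(g,2),\qquad\deg_{T'}(g,3)\le\deg_T(g,3).
\]
Combining these with part 2) of Lemma~\ref{lem:pure}, \eqref{eq:cost} and \eqref{eq:max}, we find that
\[
I_0\subseteq A\cap B,\qquad A\cup B\subseteq U_0,\qquad C\subseteq C_0.
\]

\medskip\noindent\emph{Step 2: a graph on cosets.}
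Form a graph, with loops allowed, whose vertices are the $H$-cosets in $U_0\setminus I_0$, and in which $X$ and $Y$ are adjacent if $-X-Y\subseteq C_0$. If $g$ lies in a vertex $X$, then $(g,1)\in T_0$ and $(g,2)\notin T_0$, so
\begin{equation}\label{eq:vertex}
r_{I_0+C_0}(-g)\le mh,\qquad r_{U_0+C_0}(-g)\ge(m+1)h.
\end{equation}
The two left-hand sides differ by $h$ times the number of neighbours of $X$. So every vertex has a neighbour, and if it has only one, then equality holds in \eqref{eq:vertex}.

For a vertex $X$, put $a_X=|X\cap(A\setminus B)|$ and $b_X=|X\cap(B\setminus A)|$. For a coset $Z\subseteq C_0$, put $s_Z=|Z\setminus C|$, and let $s=\sum_Zs_Z$. Then
\[
s+\sum_X(h-a_X-b_X)=|T'\triangle T_0|\le h-d',
\]
and therefore
\begin{equation}\label{eq:large}
a_X+b_X\ge d'+s\qquad\text{for every vertex }X.
\end{equation}
Let $N_{XY}=N(X\cap(A\setminus B),Y\cap(B\setminus A),C)$. This is zero unless $X$ and $Y$ are adjacent. If they are, and $Z=-X-Y$, then
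\begin{equation}\label{eq:edge}
N_{XY}\ge a_Xb_Y-s_Z\min\{a_X,b_Y\}.
\end{equation}
By \eqref{eq:cost}, the sum of $N_{XY}$ over all ordered pairs is less than $d'^2/4$. Hence, for adjacent $X$ and $Y$,
\begin{equation}\label{eq:dichotomy}
\min\{a_X,b_Y\}<d'/2\qquad\text{or}\qquad\max\{a_X,b_Y\}<s_Z+d'/2.
\end{equation}

Colour $X$ \emph{red} if $b_X<d'/2$ and \emph{blue} if $a_X<d'/2$. By \eqref{eq:large}, no vertex receives both colours, and a red vertex has $a_X>s+d'/2$. So by \eqref{eq:dichotomy} all neighbours of a red vertex are red. In the same way, all neighbours of a blue vertex are blue.

If $X$ is uncoloured, then so is any neighbour $Y$. Applying \eqref{eq:dichotomy} to $(X,Y)$ and to $(Y,X)$ gives $a_X+b_X<2s_Z+d'$, where $Z=-X-Y$. By \eqref{eq:large}, $s_Z>s/2$. At most one coset has this property. From now on, if there are uncoloured vertices, $Z$ denotes this coset. Each uncoloured vertex $X$ then has the single neighbour $\bar X\coloneqq-X-Z$.

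\medskip\noindent\emph{Step 3: rounding the coloured cosets.}
Let $N_{\rm col}$ and $N_{\rm unc}$ be the sums of $N_{XY}$ over ordered pairs of coloured and of uncoloured vertices, and put
\[
\rho=\sum_{X\text{ red}}b_X+\sum_{X\text{ blue}}a_X.
\]
For each red $Y$ choose a neighbour $X$. By \eqref{eq:edge} and \eqref{eq:large}, $N_{XY}\ge b_Y(a_X-s)\ge b_Y(d'-b_X)$. For each blue $X$ choose a neighbour $Y$; then likewise $N_{XY}\ge a_X(d'-a_Y)$. The chosen ordered pairs are distinct, so
\[
N_{\rm col}\ge\rho\bigl(d'-\min\{\rho,d'/2\}\bigr).
\]
As $N_{\rm col}<d'^2/4$, we must have $\rho<d'/2$, and \eqref{eq:cost} yields
\begin{equation}\label{eq:rho}
d^2\le(d'-2\rho)^2-4N_{\rm unc}.
\end{equation}
In particular, $d\le d'-2\rho$.

Obtain $T_1=(A_1,B_1,C_1)$ from $T$ as follows. Put every red coset wholly in $A_1\setminus B_1$ and every blue coset wholly in $B_1\setminus A_1$. Add to $C$ every coset in $C_0$ other than $Z$ (every coset in $C_0$, if all vertices are coloured). The trio $T_1'=(A_1\cup B_1,A_1\cap B_1,C_1)$ satisfies $T'\cap T_0\subseteq T_1'\subseteq T'\cup T_0$. If $e=|T'\triangle T_1'|$, then $d(T_1')\ge d'+e$ by part 3) of Lemma~\ref{lem:pure}.

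We also have $|T\triangle T_1|=e+2\rho$. Indeed, an element of a coloured coset that lies in both or neither of $A,B$ contributes $1$ to each distance, as does an element added to $C$, while an element counted by $\rho$ contributes $2$ to $|T\triangle T_1|$ and nothing to $e$. By \eqref{eq:dyson} and the colouring, $N(T_1)=N(T_1')+N_{\rm unc}$. So \eqref{eq:rho} gives
\[
\Delta(T_1)\ge(d'+e)^2-(d'-2\rho)^2+d^2\ge(d+e+2\rho)^2.
\]
Thus $T\sqsubseteq T_1$, and so $T=T_1$ by maximality.

Since $T$ is not $H$-periodic, there are uncoloured vertices. Let $J$ be their union. The sets $A_*=A\setminus J$ and $B_*=B\setminus J$ are the unions of $I_0$ with the red and with the blue cosets, respectively. Moreover, $C=C_0\setminus D$ for some $D\subseteq Z$ with $|D|=s>0$.

\medskip\noindent\emph{Step 4: splitting into trios in $H$.}
In the rest of the proof, $X$ ranges over the uncoloured vertices. Let
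\[
T_X=(A\cap X,\ B\cap\bar X,\ Z\setminus D).
\]
Choosing representatives of $X,\bar X,Z$ with sum zero, we regard $T_X$ as a trio in the group $H$. Put $c=h-s$ and $w_X=|A\cap X|+|B\cap\bar X|-h$, so that $\sigma(T_X)=c+w_X$, and let $w=\sum_Xw_X$.

Let $g\in X$. By the equality case of \eqref{eq:vertex}, there are $mh$ solutions of $g+y+z=0$ with $y\in I_0$ and $z\in C_0$, and none of them has $z\in Z$. Every solution with $y\in U_0\setminus I_0$ and $z\in C_0$ has $y\in\bar X$ and $z\in Z$. Hence
\begin{equation}\label{eq:deg12}
\deg_T(v)=mh+\deg_{T_X}(v)\qquad\text{for }v\in(X\times\{1\})\cup(\bar X\times\{2\}).
\end{equation}
For $g\in Z$ we have
\begin{equation}\label{eq:deg3}
\deg_T(g,3)=\kappa+\sum_X\deg_{T_X}(g,3),
\end{equation}
where $\kappa=r_{A_*+B_*}(-g)$ is a multiple of $h$ that does not depend on $g$. There are no edges between red and blue vertices, so \eqref{eq:dyson} gives $\kappa\le r_{U_0+I_0}(-g)\le mh$.

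By \eqref{eq:dyson} again, the trio $(A_*,B_*\cup J,C_0)$ has the same $\sigma$ and $N$ as $T_0$, namely $(2m+1)h$ and $m(m+1)h^2$. To reach $T$ from it, delete $J$ from the second set, then delete $D$ from the third, and then insert $A\cap J$ and $B\cap J$. These operations change $N$ by $-mh|J|$, by $-\kappa s$, and by $mh(|A\cap J|+|B\cap J|)+\sum_XN(T_X)$, respectively. Therefore
\[
\sigma=2mh+c+w,\qquad N(T)=m(m+1)h^2+mhw-\kappa s+\sum_XN(T_X).
\]
Equivalently, for real $u$,
\begin{equation}\label{eq:split}
P_T(mh+u)=-u(c-u)+\sum_XL_X(u)+(mh-\kappa)s,
\end{equation}
where
\[
L_X(u)\coloneqq N(T_X)-w_Xu=P_{T_X}(u)+u(c-u).
\]
By \eqref{eq:nonneg}, the affine function $L_X$ is nonnegative at $0$ and at $c$, hence on $[0,c]$. So, for each $X$,
\begin{equation}\label{eq:compare}
P_T(mh+u)\ge P_{T_X}(u)+(mh-\kappa)s\qquad(0\le u\le c).
\end{equation}

Let $u_\pm=t_\pm-mh$. By \eqref{eq:cost} and \eqref{eq:roots}, applied to $T'\sqsubseteq T_0$, we have $0\le u_-<u_+\le c$. It now follows from \eqref{eq:compare} and \eqref{eq:nonneg} that $T_X$ is critical, with
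\begin{equation}\label{eq:nested}
0\le t_-(T_X)\le u_-<u_+\le t_+(T_X)\le c.
\end{equation}
In particular, $d(T_X)\ge d$. Furthermore,
\[
L_X(u_-)\ge-\bigl(u_--t_-(T_X)\bigr)(c-u_-)+u_-(c-u_-)=t_-(T_X)(c-u_-).
\]
Setting $u=u_-$ in \eqref{eq:split} and dividing by $c-u_->0$, we obtain
\begin{equation}\label{eq:sumroots}
\sum_Xt_-(T_X)\le u_-.
\end{equation}

\medskip\noindent\emph{Step 5: finding a period.}
Since $|H|<|G|$, each $T_X$ lies below a $K_X$-pure trio $(A_X,B_X,Z\setminus D_X)$, where $K_X\le H$ and $D_X\subseteq Z$. In particular,
\begin{equation}\label{eq:DX}
|D\triangle D_X|\le|K_X|-d(T_X).
\end{equation}
By part 2) of Lemma~\ref{lem:pure}, every degree in $T_X$ is at most $t_-(T_X)$ or at least $t_+(T_X)$. So \eqref{eq:deg12}, \eqref{eq:nested} and \eqref{eq:max} give
\[
A\cap X=\{g\in X:\deg_{T_X}(g,1)\le u_-\},\qquad B\cap\bar X=\{g\in\bar X:\deg_{T_X}(g,2)\le u_-\}.
\]
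These degrees are invariant under $\Stab(D)$, which is a subgroup of $H$. Hence $T$ is $\Stab(D)$-periodic. It remains to show that $\Stab(D)\ne\{0\}$.

If $g\in Z$ lies in no $D_X$, then $\deg_T(g,3)\le\kappa+u_-\le t_-$ by Lemma~\ref{lem:pure}, \eqref{eq:deg3} and \eqref{eq:sumroots}, so $g\in C$. Thus $D\subseteq\bigcup_XD_X$. Choose $X$ with $D_X\ne\varnothing$. Then $|D_X|\ge|K_X|$, so $s\ge d(T_X)$ by \eqref{eq:DX}. If $\kappa<mh$, then $(mh-\kappa)s\ge hs\ge d(T_X)^2$. Since $P_{T_X}\ge-d(T_X)^2/4$, this contradicts \eqref{eq:compare} at $u=u_-$. Therefore $\kappa=mh$.

Now, for any $X$ and $g\in D_X$, we get $\deg_T(g,3)\ge mh+t_+(T_X)\ge t_+$, so $g\notin C$. Hence $D=\bigcup_XD_X$, and \eqref{eq:DX} gives $|D_X|+|K_X|\ge|D|+d$ for every $X$. Lemma~\ref{lem:union}, applied to the nonempty sets $D_X$, yields $|\Stab(D)|\ge d>1$. This contradicts the aperiodicity of $T$.
\end{proof}

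\section{Applications of the structure theorem}\label{sec:app}

\subsection{A common generalization of the theorems of Kneser and Pollard}
We apply Theorem~\ref{thm:structure} with the third set chosen to record the unpopular sums.

\begin{proof}[Proof of Theorem \ref{thm:KP}]
Let $C=\{g:r_{A+B}(-g)<t\}$ and $T=(A,B,C)$. Then $\Pi_t(A,B)=N(T)+t(q-|C|)$, so
\begin{equation}\label{eq:PT}
P_T(t)=\Pi_t(A,B)-t(|A|+|B|-t)<0.
\end{equation}
Thus $T$ is critical, and its roots satisfy $t_-<t<t_+$. By Theorem~\ref{thm:structure}, $T\sqsubseteq T_0$ for some $K$-pure trio $T_0=(A_0,B_0,C_0)$.

Part 2) of Lemma~\ref{lem:pure} shows that $T_0=\{v:\deg_T(v)<t\}$. Hence $C_0=C$, so $K\le\Stab(C)=H$. The same description shows that $T_0$ is $H$-periodic, so $h^2$ divides $\Delta(T_0)=|K|^2$. Therefore $K=H$.

By \eqref{eq:roots}, $t$ lies strictly between the roots of $P_{T_0}$. These must then be $mh$ and $(m+1)h$, and
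\[
mh+e^+\le t_-<t<t_+\le(m+1)h-e^-.
\]
This gives 1). It also gives $-P_T(t)=(t-t_-)(t_+-t)\le(u-e^+)(h-u-e^-)$, which is 3) by \eqref{eq:PT}. Finally, purity and $C_0=C$ imply $A_0+_tB_0=A+_tB$. The size of this set is $q-|C|=|A_0|+|B_0|-\sigma(T_0)$, and $\sigma(T_0)=(2m+1)h$. This proves 2).
\end{proof}

\begin{remark}
Theorem~\ref{thm:KP} extends to finite subsets of an arbitrary abelian group. The set $A+_tB$ is nonempty, since otherwise $\Pi_t(A,B)=|A||B|\ge t(|A|+|B|-t)$. We may assume that the group is $\Z^r\times F$ with $F$ finite. Project to $\Z_\ell^r\times F$, where $\ell>|A+B|$ is a prime so large that the projection is injective on $A+B+F$. The stabilizer of the image of $A+_tB$ has order less than $\ell$, so it lies in $F$ and equals $H$. Since $e^-<h$, the sets $A_0$ and $B_0$ lie in the images of $A+H$ and $B+H$, and they lift.
\end{remark}

\begin{remark}\label{rem:98}
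Suppose that $1\le t\le|A|,|B|$ and $\Pi_t(A,B)<t|A|+t|B|-\frac98t^2$. If $m\ge1$, then $u(h-u)\le u(t-2u)\le t^2/8$, contrary to 3). So $m=0$. Put $A'=A\cap A_0$ and $B'=B\cap B_0$. Then $r_{A'+B'}\ge h-e^->t$ on $A_0+B_0$, and hence
\[
|A\setminus A'|+|B\setminus B'|\le t-1,\qquad A'+_tB'=A'+B'=A+_tB.
\]
This is the structural conclusion of \cite{Gry,GW}. The constant $\frac98$ cannot be lowered; compare the examples in \cite{Gry}. Take $|H|=3u$ and $t=4u$, and let $A=B$ consist of three consecutive $H$-cosets in a large cyclic group. Then $\Pi_t(A,B)=54u^2=t|A|+t|B|-\frac98t^2$, but at least $6u$ elements must be deleted to remove the two unpopular cosets from $A+B$.
\end{remark}

\subsection{The exact Pollard inequality}
We next keep only the numerical content of Theorem~\ref{thm:KP}, and match it with a construction.

\begin{proof}[Proof of Theorem \ref{thm:Pollard}]
Since $\varepsilon_1=0$, for the lower bound we may assume that Theorem~\ref{thm:KP} applies. We have $|A\setminus A_0|-|A_0\setminus A|\equiv\alpha\pmod h$, so $|A\setminus A_0|\ge\alpha$ or $|A_0\setminus A|\ge h-\alpha$. The same holds for $B$ and $\beta$. Thus $(e^+,e^-)$ is coordinatewise at least one of
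\[
(\alpha,h-\beta),\qquad(\beta,h-\alpha),\qquad(0,2h-\alpha-\beta),\qquad(\alpha+\beta,0).
\]
Both factors of $(u-e^+)(h-u-e^-)$ are positive, so in each case this product is at most one of the terms in \eqref{eq:eps}. This proves the lower bound.

For sharpness, let $H\le G$ have order $h$, and suppose that $G/H$ is cyclic with generator $g+H$. In $\Z_q$, such a subgroup exists for every $h\mid q$. Write $a=ih+\alpha$, $b=jh+\beta$ and $t=mh+u$, so that $m\le i,j$. Let $A$ be a union of sets $A^{(x)}\subseteq xg+H$, for $0\le x\le i$, of sizes $h,\dots,h,\alpha$. Let $B$ be a union of sets $B^{(y)}\subseteq yg+H$, for $0\le y\le j$, of sizes either $h,\dots,h,\beta$ or $\beta,h,\dots,h$. The nonempty pieces of each set lie in distinct cosets, because $a,b\le q$. Put $n_\ell=\sum_{x+y=\ell}|A^{(x)}||B^{(y)}|$. As $\min\{\cdot,t\}$ is subadditive,
\[
\Pi_t(A,B)\le\sum_{\ell=0}^{i+j}\min\{n_\ell,th\}.
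\]
We bound a few terms at each end of this sum by $n_\ell$, and all others by $th$. Let
\[
R\coloneqq m^2h^2+mh(\alpha+\beta)+(i+j-2m)th=t(a+b-t)-u(\alpha+\beta-u).
\]

For the first choice of $B$, we have $n_\ell\le(\ell+1)h^2$, $n_{i+j}=\alpha\beta$, and $n_{i+j-\ell}=h(\alpha+\beta)+(\ell-1)h^2$ for $1\le\ell\le m$. Using the first $m$ terms and the last $m+1$ terms gives
\begin{equation}\label{eq:sameside}
\Pi_t(A,B)\le R+\alpha\beta=t(a+b-t)-(u-\alpha)(\beta-u).
\end{equation}
For the second choice, $n_\ell\le h(\beta+\ell h)$ and $n_{i+j-\ell}\le h(\alpha+\ell h)$ for $0\le\ell\le m$. Using $m$ terms at each end gives
\[
\Pi_t(A,B)\le R+hu=t(a+b-t)-u(\alpha+\beta-h-u).
\]
If $u>\alpha+\beta$, then $i>m$, and we may use $m+1$ terms at each end. This gives
\[
\Pi_t(A,B)\le R+h(\alpha+\beta-u)=t(a+b-t)-(u-\alpha-\beta)(h-u).
\]
If $u\le\alpha+\beta$, then the third term of \eqref{eq:eps} is at most $0=\varepsilon_1$ and is not needed. Choosing the best $h$ and the best $B$ completes the proof.
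\end{proof}

\subsection{Proof of the majorization inequality}
By Theorem~\ref{thm:Pollard}, $\pi_q(a,b,t)$ is the minimum of $\Pi_t(A,B)$ over $A,B\subseteq\Z_q$ of sizes $a,b$. It is therefore nondecreasing and concave in $t$. It vanishes at $t=0$, is at most $qt$, and equals $ab$ at $t=\min\{a,b\}$. Hence $M_q(a,b)$ is well defined, its entries sum to $ab$, and
\begin{equation}\label{eq:envelope}
\sum_{i=1}^q\min\{M_q(a,b)_i,t\}=\min_{\substack{A,B\subseteq\Z_q\\|A|=a,\ |B|=b}}\Pi_t(A,B)\qquad\text{for all }t\in\N_0.
\end{equation}

\begin{proof}[Proof of \eqref{eq:main} and of part 1) of Theorem \ref{thm:main}]
The case $k=2$ of \eqref{eq:main} follows from Theorem~\ref{thm:Pollard} and Lemma~\ref{lem:test}. Part 1) follows from \eqref{eq:envelope} and the same lemma.

For $k\ge3$ we use induction and the usual decomposition into level sets, as in \cite{HLP,Lev}. Let $f=r_{A_1+\dots+A_{k-1}}$, so that $f\preccurlyeq(\mu_1,\dots,\mu_q)$ in the notation of \eqref{eq:rec}. Fix $E\subseteq G$ of size $\ell$, and put $\varphi(y)=|(y+A_k)\cap E|$. List the elements of $G$ as $y_1,\dots,y_q$ with $\varphi(y_j)$ nonincreasing, and let $Y_j=\{y_1,\dots,y_j\}$. Summation by parts gives
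\[
\sum_{x\in E}r_{A_1+\dots+A_k}(x)=\sum_jf(y_j)\varphi(y_j)\le\sum_j\mu_j\varphi(y_j)=\sum_j(\mu_j-\mu_{j+1})\sum_{x\in E}r_{Y_j+A_k}(x).
\]
By the case $k=2$, the last inner sum is at most $\Top_\ell(M_q(j,a_k))$. The vectors $M_q(j,a_k)$ are nonincreasing, so the total is at most $\Top_\ell(M_q(a_1,\dots,a_k))$. For $E=G$, equality holds throughout.
\end{proof}

\section{Extremal sets in abelian \texorpdfstring{$p$}{p}-groups}\label{sec:extremal}

In this section $q=p^n$. When $n\ge1$, we write $H=G_{n-1}$, $h=q/p$ and $g=g_n$. If $b=jh+\beta$ with $0\le\beta<h$, then $\IS_b$ consists of the cosets $H,g+H,\dots,(j-1)g+H$ together with $jg+\IS_\beta$. An integer $0\le a\le q$ is admissible exactly when $h\mid a$, or $a\in\{\alpha,q-h+\alpha\}$ for an admissible $\alpha<h$.

The following class of functions is designed to contain all convolutions of initial segments of admissible sizes.

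\begin{definition}
Every real function on $G_0$ is \emph{regular}. For $n\ge1$, a real function on $G$ is \emph{regular} if it is a translate of a function $f$ of one of two types.
\begin{enumerate}[label=(\Roman*)]
\item $f$ is $H$-periodic, and for some $\gamma\in\frac12\Z$, the value $f(xg)$ is a nonincreasing function of the distance from $x$ to $\gamma$ in $\R/p\Z$. We call $\gamma$ a \emph{centre} of $f$.
\item The restriction of $f$ to $H$ is regular, and on $G\setminus H$ the function $f$ is constant and equal to $\min f$ or to $\max f$.
\end{enumerate}
\end{definition}

If $f$ is regular, then so is $\lambda f+\lambda'$ for all real $\lambda,\lambda'$; in type (I) with $\lambda<0$, the centre moves by $p/2$. We can therefore \emph{normalize} a function of type (II) to be nonnegative and supported on $H$. By a \emph{level set} of $f$ we mean a set $\{x:f(x)\ge\theta\}$. Induction on $n$ shows that $\one_{\IS_a}$ is regular for admissible $a$, and that every level set of a regular function is a translate of some $\IS_a$ with $a$ admissible.

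\begin{lemma}\label{lem:regular}
Let $f$ be a regular function on $G$.
\begin{enumerate}
\item If $f'$ is regular, then so is $f*f'$.
\item For every $0\le b\le q$, there is an ordering of $G$ along which all the functions $r_{Y+\IS_b}$, with $Y$ a level set of $f$, are nonincreasing.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:regular}]
We use induction on $n$, the case $n=0$ being trivial. Both statements are unaffected by translation and normalization. For 2), note that the level sets of $-f$ are the complements of those of $f$, and that $r_{Y^c+\IS_b}=b-r_{Y+\IS_b}$.

1) Suppose that $f$ is a normalized function of type (II). If $f'$ is too, then $f*f'$ is nonnegative, supported on $H$, and regular on $H$ by induction. If $f'$ is of type (I), then $f*f'$ is a multiple of $f'$. It remains to treat two functions of type (I), with centres $\gamma$ and $\gamma'$. Up to additive constants, they are nonnegative combinations of indicator functions of arcs in $G/H\cong\Z_p$ with these centres. The overlap of two arcs of a circle is a nonincreasing function of the distance between their centres. So $f*f'$ is of type (I), with centre $\gamma+\gamma'$.

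2) We may assume that $b=jh+\beta<q$ with $0\le\beta<h$. If $f$ is normalized of type (II), then every level set $Y\ne G$ lies in $H$. The function $r_{Y+\IS_b}$ then equals $|Y|$ on the first $j$ cosets, is a translate of $r_{Y+\IS_\beta}$ on $jg+H$, and vanishes elsewhere. We list these three parts in turn, ordering the middle one by induction.

If $f$ is of type (I) with centre $\gamma$, then
\[
r_{Y+\IS_b}=(1-\beta/h)\,r_{Y+\IS_{jh}}+(\beta/h)\,r_{Y+\IS_{(j+1)h}}.
\]
The two functions on the right are of type (I), with centres $\gamma+(j-1)/2$ and $\gamma+j/2$. Both are nonincreasing when the cosets $xg+H$ are ordered by the distance from $x$ to $\gamma+j/2-1/4$.
\end{proof}

\begin{lemma}\label{lem:two}
If $0\le a,b\le q$ and $a$ is admissible, then $M_q(a,b)$ is the nonincreasing rearrangement of $r\coloneqq r_{\IS_a+\IS_b}$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:two}]
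By \eqref{eq:main}, it suffices to prove that $M_q(a,b)\preccurlyeq r$. We use induction on $n$. If $a$ or $b$ lies in $\{0,q\}$, then all pairs of these sizes have the same constant representation function, and \eqref{eq:envelope} gives the claim. So let $0<a,b<q$. By Lemma~\ref{lem:test}, it is enough to show that
\begin{equation}\label{eq:goal}
\Pi_t(\IS_a,\IS_b)\le\pi_q(a,b,t)\qquad\text{for every value $t$ of $r$.}
\end{equation}
Such a value satisfies $a+b-q\le t\le\min\{a,b\}$, so $\varepsilon_q(a,b,t)\le0$. Hence only the divisors of $h$ matter in the definition of $\pi_q(a,b,t)$. There are three cases.

1) Suppose that $h\mid a$. Every value $t$ of $r$ is congruent to $0$ or $b$ modulo $h$. By \eqref{eq:eps}, $\varepsilon_{h'}(a,b,t)=0$ for all $h'\mid h$, so $\pi_q(a,b,t)=t(a+b-t)$. The estimate \eqref{eq:sameside} applies to $\IS_a$ and $\IS_b$, and it gives \eqref{eq:goal}.

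2) Suppose that $a<h$, and write $b=jh+\beta$ with $0\le\beta<h$. Then $r$ equals $a$ on $j$ cosets of $H$, is a translate of $r_{\IS_a+\IS_\beta}$ on one more, and vanishes elsewhere. So each value $t$ of $r$ satisfies $t=a\le b$ or $t\le\min\{a,\beta\}$. In the first case, both sides of \eqref{eq:goal} equal $ab$. In the second, induction gives
\[
\Pi_t(\IS_a,\IS_b)=jht+\pi_h(a,\beta,t)=\pi_q(a,b,t),
\]
because $\varepsilon_{h'}(a,\beta,t)=\varepsilon_{h'}(a,b,t)$ for all $h'\mid h$.

3) Suppose that $a>q-h$. The set $\IS_a^c$ is a level set of the regular function $-\one_{\IS_a}$. So it is a translate of $\IS_{q-a}$, and $q-a<h$ is admissible. By case 2) and \eqref{eq:main}, we have $r_{A^c+B}\preccurlyeq r_{\IS_a^c+\IS_b}$ for all $A,B\subseteq\Z_q$ of sizes $a,b$. This says that $b-r_{A+B}\preccurlyeq b-r$, which is equivalent to $r_{A+B}\preccurlyeq r$. Part 1) of Theorem~\ref{thm:main} now gives $M_q(a,b)\preccurlyeq r$.
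\end{proof}

\begin{proof}[Proof of part 2) of Theorem \ref{thm:main}]
The case $k=2$ is Lemma~\ref{lem:two}. Let $k\ge3$ and $f=r_{\IS_{a_1}+\dots+\IS_{a_{k-1}}}$. This function is regular by Lemma~\ref{lem:regular}, and by induction its nonincreasing rearrangement is $(\mu_1,\dots,\mu_q)=M_q(a_1,\dots,a_{k-1})$. Whenever $\mu_j>\mu_{j+1}$, the level set $Y_j=\{x:f(x)\ge\mu_j\}$ has size $j$. Hence $j$ is admissible and $Y_j$ is a translate of $\IS_j$. We have
\[
r_{\IS_{a_1}+\dots+\IS_{a_k}}=\sum_{j:\ \mu_j>\mu_{j+1}}(\mu_j-\mu_{j+1})\,r_{Y_j+\IS_{a_k}}.
\]
Order $G$ as in part 2) of Lemma~\ref{lem:regular}. By Lemma~\ref{lem:two}, the values of $r_{Y_j+\IS_{a_k}}$ in this order form the vector $M_q(j,a_k)$. Comparison with \eqref{eq:rec} completes the proof.
\end{proof}

\begin{remark}\label{rem:binary}
The theorem of \cite{HRY} also asserts that, in $\Z_2^n$, the sum of $r_{A_1+\dots+A_k}$ over any $b$-element set is at most the sum of $r=r_{\IS_{a_1}+\dots+\IS_{a_k}}$ over $\IS_b$. This follows from Theorem~\ref{thm:main} because $r$ is nonincreasing in the binary order. To see the latter, let $z$ be the all-ones vector. Replacing $a_i$ by $q-a_i$ turns $r(x)$ into a constant minus $r(x+z)$, and this operation preserves monotonicity. So we may assume that all $a_i\le q/2$ and use induction on $n$.
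\end{remark}

\begin{remark}\label{rem:nomajorant}
For odd $p$, some restriction on the sizes is necessary in part 2) of Theorem~\ref{thm:main}, whichever sets are used in place of initial segments. Let $G=\Z_p^n$ with $n\ge2$, and consider the least inadmissible size, $p+1$. Suppose that $|A|=|B|=p+1$ and that $r_{A+B}$ majorizes the representation function of every pair of this size.

Comparison with $(\IS_{p+1},\IS_{p+1})$ gives $|A+B|\le2p+1$. Comparison with $(\IS_{p+1},-\IS_{p+1})$ shows that the largest value of $r_{A+B}$ is $p+1$ and that the second largest is at least $p$. So $B$ is a translate of $-A$, and $|A\cap(A+x)|\ge p$ for some $x\ne0$. At most one coset of $\langle x\rangle$ can then be partly filled by $A$, so $A$ is a line together with one further point. But then $|A+B|=|A-A|=3p>2p+1$, a contradiction.
\end{remark}

\end{document}
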